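\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=20mm,top=25mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ol}{\overline}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A short proof of radial symmetry for two-phase\\
heat conductors with a constant flow surface}
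\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavallina, Magnanini and Sakaguchi proved that a heat conductor made of a core and a shell is a pair of concentric balls if the heat flux depends only on time along a suitable closed surface. The surface may lie in the shell or be a component of the boundary; in the first case, the conductor may also be immersed in a third medium. We give a short proof of these results. Besides standard linear theory and Aleksandrov's sphere theorem, it uses only the weak comparison principle, one Gaussian integral and two energy identities. It also dispenses with two of the original hypotheses.
\end{abstract}

\section{Introduction}

This paper concerns overdetermined problems for the diffusion of heat in a conductor made of two materials.

The model for such problems is Serrin's theorem \cite{Se}, by which balls are the only bounded smooth domains whose torsion function has constant normal derivative on the boundary. Parabolic versions were studied in \cite{AG} and \cite{Sav}. For the heat equation, a condition on a single interior surface can already force symmetry: this was shown for stationary isothermic surfaces in \cite{MS}, and extended to two-phase conductors in \cite{S1,S2}. The corresponding results for the heat flux are due to Cavallina, Magnanini and Sakaguchi \cite{CMS}, and our aim is to simplify their proof.

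We first fix the setting. Throughout, $\Om\subset\rn$, $N\ge2$, is a bounded $C^2$ domain. The core $D$ is a nonempty $C^2$ open set with finitely many components and with $\ol D\subset\Om$, and the shell $S=\Om\setminus\ol D$ is connected. The conductivity $\si$ takes positive constant values $\si_c$ in $D$, $\si_s$ in $\Om\setminus D$ and $\si_m$ in $\Om^c=\rn\setminus\Om$, where $\si_c\ne\si_s$. The temperature $u$ is the bounded solution of the initial-boundary value problem
\begin{equation}\label{D}
u_t=\dv(\si\na u)\ \text{ in }\Om\times(0,\infty),\qquad
u=1\ \text{ on }\pa\Om\times(0,\infty),\qquad u(\cdot,0)=0\ \text{ in }\Om,
\end{equation}
or of the Cauchy problem
\begin{equation}\label{C}
u_t=\dv(\si\na u)\ \text{ in }\rn\times(0,\infty),\qquad u(\cdot,0)=\cX_{\Om^c},
\end{equation}
where $\cX$ denotes a characteristic function. A hypersurface $\Ga\subset\ol\Om\setminus\ol D$ with outward unit normal $\nu$ has the \emph{constant flow property} if, for some function $d$,
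\begin{equation}\label{flow}
\si_s\,\pa_\nu u(x,t)=d(t)\quad\text{for all }x\in\Ga,\ t>0.
\end{equation}
As usual, a boundary component of a domain is said to be of class $C^2$ if, near each of its points, the domain is one side of a $C^2$ graph.

\begin{theorem}\label{th:shell}
Let $u$ solve \eqref{D} or \eqref{C}. Let $G$ be a domain with $\ol D\subset G$ and $\ol G\subset\Om$, and let $\Ga$ be a $C^2$ component of $\pa G$ such that
\begin{equation}\label{nearest}
\dist(\Ga,\pa\Om)=\dist(\pa G,\pa\Om).
\end{equation}
If $\Ga$ has the constant flow property, then $D$ and $\Om$ are concentric balls.
\end{theorem}

\begin{theorem}\label{th:boundary}
Let $u$ solve \eqref{D}. If some component $\Ga$ of $\pa\Om$ has the constant flow property, then $D$ and $\Om$ are concentric balls.
\end{theorem}

These are the main symmetry results of \cite{CMS}, Theorems 1.2 and 1.4 there, each with one hypothesis removed. In \cite{CMS}, the first also requires $\dist(x,\pa\Om)\le\dist(x,\ol D)$ on $\pa G$, and the second requires $\Ga$ to be of class $C^6$.\footnote{We do not treat the companion results of \cite{CMS} on isothermic surfaces and on the special case $\si_s=\si_m$, nor the independent elliptic existence statement \cite[Theorem 1.1]{CMS}. The latter cannot hold for every small $C^{2,\alpha}$ perturbation $\Om$ of a ball, because its overdetermined conditions force $\pa\Om$ to be analytic by \cite[Theorem 2]{KN}.}

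The original proof has two stages. The first shows that $\Ga$ is a sphere. For a surface in the shell, it combines Aronson's Gaussian bounds, a balance law, and the asymptotics of the heat content of touching balls from \cite[Proposition 2.2]{S1}. At the boundary, it uses barriers obtained by solving two transport equations. The second stage identifies the core, through a uniqueness lemma for an inverse problem and a two-phase symmetry theorem, both from \cite{S2}. For problem \eqref{D}, Cavallina and Poggesi \cite{CP} replaced the second stage by a direct argument, which also covers rough and multi-phase cores. They rely on \cite{CMS} for the first stage, and do not consider \eqref{C}.

Our main simplification is in the first stage. We compare the Laplace transform of $u$ with an explicit volume potential of $\Om^c$. The ratio of the two functions is almost constant on $\pa\Om$, and the comparison principle carries this information inside. The flux at a point of the shell is then read off from a Gaussian integral, for \eqref{D} and \eqref{C} at once. At the boundary, a single exponential serves as a barrier. In the second stage, both problems are reduced to the torsion problem in a ball.

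Several ingredients come from earlier work. The use of the Laplace transform goes back to \cite{V} and \cite{MS}, and the product of curvatures in Lemma \ref{le:flux} appears in \cite{MS}; we evaluate the potential by Laplace's classical method. Lemma \ref{le:limit} is an elliptic version of Sakaguchi's barriers with a one-dimensional profile (see \cite[Section 2]{S1} and \cite[Lemma 3.1]{S3}). The three steps of Proposition \ref{pr:rigid} adapt, in order, the computation in \cite[Lemma 3.1]{S2}, an observation in \cite{CMS}, and the test function of \cite{CP}. The touching ball in Subsection \ref{ss:shell} and the plan of Section \ref{s:boundary} are those of \cite{CMS}. All of these ingredients are proved below.

Section \ref{s:prelim} introduces the transformed problem and reduces both theorems to radial symmetry in an annulus. Theorem \ref{th:shell} is proved in Section \ref{s:shell}, and Theorem \ref{th:boundary} in Section \ref{s:boundary}.

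\section{Preliminaries}\label{s:prelim}

By rescaling time, we assume that $\si_s=1$, so that $\si_c\neq1$. We write $\de(x)=\dist(x,\pa\Om)$, and $\ka_1,\dots,\ka_{N-1}$ for the principal curvatures of $\pa\Om$, which are positive when $\Om$ is a ball. We fix a function $\rho\in C^2(\rn)$ that is positive in $\Om$ and negative outside $\ol\Om$, and that equals the signed distance to $\pa\Om$ near $\pa\Om$, equals $1$ near $\ol D$, and equals $-|x|$ for large $|x|$.

Like \cite{CMS}, we use Aleksandrov's sphere theorem. The following case is enough.

\begin{known}[{\cite[p.~412]{Al}}]\label{th:A}
Let $\Sigma\subset\rn$ be a compact connected embedded $C^2$ hypersurface without boundary, whose principal curvatures $\ka_j$ take values in an open interval $I$. Let $\phi\in C^\infty(I)$ satisfy $\phi'>0$. If $\sum_j\phi(\ka_j)$ is constant on $\Sigma$, then $\Sigma$ is a sphere.
\end{known}

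\subsection{The Laplace transform}

Let $\cM=\Om$ for problem \eqref{D} and $\cM=\rn$ for problem \eqref{C}. For $k>0$, set
\[
w_k(x)=k^2\int_0^\infty e^{-k^2t}u(x,t)\,dt,\qquad L_kz=k^2z-\dv(\si\na z).
\]
Then $w_k>0$ and, in the weak sense,
\[
L_kw_k=k^2\cX_{\Om^c}\ \text{ in }\cM,\qquad 1-w_k\in H^1_0(\cM).
\]
We also need the torsion function $T\ge0$, defined by
\[
-\dv(\si\na T)=1\ \text{ in }\Om,\qquad T\in H_0^1(\Om).
\]
By standard regularity theory, $w_k$ and $T$ are continuous on $\ol\Om$ and analytic in $S$. Moreover $T$, and $w_k$ in problem \eqref{D}, are of class $C^1$ up to $\pa\Om$ (see \cite[Chapter 8]{GT}).

In both theorems, condition \eqref{flow} gives constants $d_k$ such that
\begin{equation}\label{flowk}
\pa_\nu w_k=d_k\quad\text{on }\Ga.
\end{equation}
If $\Ga\subset S$, we may differentiate under the integral, since $\na u$ is bounded near $\Ga$ uniformly in $t$. If $\Ga\subset\pa\Om$, let $\varphi$ be smooth and supported near $\Ga$, with $\int_\Ga\varphi=0$. Then $\int_\Om(u_t\varphi+\na u\cdot\na\varphi)=0$ for $t>0$. Transforming this identity gives $\int_\Ga\varphi\,\pa_\nu w_k=\int_\Om(k^2w_k\varphi+\na w_k\cdot\na\varphi)=0$, whence \eqref{flowk}.

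The comparison principle will be used in two forms. For a constant $M\ge0$,
\begin{align}
z\in H^1(\Om),\quad z\le0\text{ on }\pa\Om,\quad L_kz\le M
&\quad\Longrightarrow\quad z\le MT,\label{cp1}\\
z\in H_0^1(\cM),\quad |L_kz|\le M
&\quad\Longrightarrow\quad |z|\le M/k^2.\label{cp2}
\end{align}
These follow by testing with $(z-MT)^+$ and with $(\pm z-M/k^2)^+$, respectively. Below, $c$ and $C$ denote positive constants independent of $k$.

\begin{lemma}\label{le:limit}
There is a constant $a>0$ such that, as $k\to\infty$, $w_k\to a$ uniformly on $\pa\Om$, while $w_k\to0$ pointwise in $\Om$.
\end{lemma}

\begin{proof}
Put $\mu=\sqrt{\si_m}$. Let $a=1$ for \eqref{D} and $a=\mu/(1+\mu)$ for \eqref{C}, and define
\[
F(s)=ae^{-s}\ \text{ for }s\ge0,\qquad F(s)=1-(1-a)e^{s/\mu}\ \text{ for }s<0.
\]
Then $z=F(k\rho)-w_k\in H_0^1(\cM)$. The field $\si\na[F(k\rho)]$ vanishes near $\ol D$. In problem \eqref{C} it is continuous across $\pa\Om$, because $F'(0^+)=\si_mF'(0^-)$. Hence $L_kz$ is a function, equal to
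\[
k^2F''(k\rho)\,(1-|\na\rho|^2)-kF'(k\rho)\,\De\rho
\]
in $\Om$, and to $\si_m$ times this expression in $\cM\setminus\ol\Om$. Near $\pa\Om$ we have $|\na\rho|=1$, and elsewhere $F''(k\rho)=O(e^{-ck})$. Thus $|L_kz|\le Ck$, and \eqref{cp2} gives $|w_k-F(k\rho)|\le C/k$.
\end{proof}

\subsection{From symmetry in an annulus to concentric balls}

\begin{proposition}\label{pr:rigid}
Suppose that every $w_k$ is radial in an open annulus $A\subset S$ centered at the origin. Then $D$ and $\Om$ are balls centered at the origin.
\end{proposition}

\begin{proof}
The profile of $w_k$ in $A$ solves a linear ordinary differential equation, so $w_k|_A$ extends to a radial solution $U_k$ of $\De U_k=k^2U_k$ in $\rn\setminus\{0\}$. Since $S\setminus\{0\}$ is connected, analyticity and continuity give
\begin{equation}\label{radial}
w_k=U_k\quad\text{in }\ol S\setminus\{0\}.
\end{equation}

\emph{Step 1: the origin belongs to $\ol D$.} Suppose not, and write $w=w_1$, $U=U_1$ and $z=w-U$. By \eqref{radial}, $z\in H^1_0(D)$. Any $\varphi\in H^1(D)$ extends to a test function with compact support in $\Om\setminus\{0\}$. Subtracting the weak equations for $w$ and $U$, we get
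\[
\int_D\big\{(\si_c\na w-\na U)\cdot\na\varphi+z\varphi\big\}\,dx=0.
\]
Take $\varphi=w$ and subtract the identity $\int_D(\si_c\na w\cdot\na z+wz)=0$. This leaves $(\si_c-1)\int_D\na U\cdot\na w=0$. The choice $\varphi=z$ therefore gives
\[
\int_D\big\{\si_c|\na w|^2+|\na U|^2+z^2\big\}\,dx=0.
\]
Hence $w=\si_c\De w=0$ in $D$, although $w$ is positive.

\emph{Step 2: $\Om$ is a ball.} We now know that $0\in\Om$. Let $y\in\pa\Om$ be closest to the origin. Then $S$ contains points of norm less than $|y|$. If some point of $\pa\Om$ had norm greater than $|y|$, the connected set $S$ would contain a point $x$ with $|x|=|y|$. By \eqref{radial} we would have $w_k(x)=w_k(y)$ for all $k$, against Lemma \ref{le:limit}. So $\Om=B_R(0)$ with $R=|y|$.

\emph{Step 3: $D$ is a ball.} By \eqref{radial}, $w_k$ equals a constant $b_k>0$ on $\pa\Om$. The function $T_k=k^{-2}(1-w_k/b_k)$ belongs to $H_0^1(\Om)$ and satisfies $L_k(T-T_k)=k^2T$. By \eqref{cp1}, $T_k\to T$ as $k\to0$, and so $T$ is radial near $\pa\Om$. Consider the functions
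\[
f=T+\frac{|x|^2-R^2}{2N},\qquad g=\si_cT+\frac{|x|^2-R^2}{2N},
\]
which belong to $H^1_0(\Om)$. The first is harmonic in $S$ and radial near $\pa\Om$, and $\int_{\pa\Om}\pa_\nu f=-|\Om|+|\Om|=0$. Hence $f$ vanishes near $\pa\Om$, and so in all of $S$.

The field $\si\na T+x/N$ is weakly divergence free in $\Om$. It equals $\na f=0$ in $S$ and $\na g$ in $D$. Testing with $g$ yields $\int_D|\na g|^2=0$. If $D'$ is a component of $D$, it follows that
\[
\si_cf-g=(\si_c-1)\,\frac{|x|^2-R^2}{2N}
\]
is constant on $\pa D'\subset\ol S$. Thus every component of $D$ is a ball centered at the origin, and there can be only one.
\end{proof}

\section{A constant flow surface in the shell}\label{s:shell}

\subsection{The flux at an interior point}

\begin{lemma}\label{le:flux}
Let $0<r<\dist(\ol D,\pa\Om)$ and $p\in S$. The following hold as $k\to\infty$.
\begin{enumerate}
\item[\rm(1)] If $\de(p)>r$, then $k^{-1}e^{kr}\,\na w_k(p)\to0$.
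\item[\rm(2)] If $p=y-r\nu(y)$ with $y\in\pa\Om$, and $B_R(y-R\nu(y))\subset\Om$ for some $R>r$, then $\ka_j(y)<1/r$ for all $j$, and
\[
k^{-1}e^{kr}\,\na w_k(p)\to a\,P(y)\,\nu(y),\qquad\text{where }\
P(y)=\prod_{j=1}^{N-1}\big(1-r\ka_j(y)\big)^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: comparison with a potential.} Let $K$ be the Bessel kernel, that is, the decaying fundamental solution of $1-\De$ (see \cite{AS}). It is positive and radial, belongs to $W^{1,1}(\rn)$, has integral $1$, and satisfies
\begin{equation}\label{K}
K(z)\sim\tfrac12\,(2\pi|z|)^{-\frac{N-1}2}e^{-|z|}\quad\text{as }|z|\to\infty.
\end{equation}
The function
\[
h_k(x)=k^N\int_{\Om^c}K\big(k(z-x)\big)\,dz=\int_{k(\Om^c-x)}K(z)\,dz
\]
belongs to $C^1(\rn)$ and solves $\De h_k=k^2h_k$ in $\Om$. Since $\pa\Om$ has interior and exterior tangent balls of a fixed radius at every point, $h_k\to1/2$ uniformly on $\pa\Om$. By Lemma \ref{le:limit},
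\[
\ve_k:=\max_{\pa\Om}|w_k/h_k-2a|\to0.
\]
In $\Om$ we have $h_k(x)\le\int_{|z|\ge k\de(x)}K$. So \eqref{K} and the interior gradient estimate on balls of radius $1/k$ show that, whenever $0<s'<s$,
\begin{equation}\label{decay}
h_k+|\na h_k|=O(e^{-ks'})\quad\text{uniformly on }\{x\in\Om:\de(x)\ge s\}.
\end{equation}

Fix $r<r_1<r_2<\dist(\ol D,\pa\Om)$, and a smooth function $0\le\eta\le1$ that equals $1$ where $\de\le r_2$ and vanishes near $\ol D$. By \eqref{decay},
\[
L_k(\eta h_k)=-2\na\eta\cdot\na h_k-h_k\De\eta=O(e^{-kr_1})\quad\text{in }\Om.
\]
Applying \eqref{cp1} to $\pm(w_k-2a\eta h_k)-\ve_k\eta h_k$, we obtain
\begin{equation}\label{key}
|w_k-2a\eta h_k|\le\ve_kh_k+Ce^{-kr_1}\quad\text{in }\Om.
\end{equation}

\emph{Step 2: evaluation of the potential in case} (2). The interior ball gives $\ka_j(y)\le1/R<1/r$. Choose coordinates in which $y=0$, $\nu(y)=e_N$, $p=-re_N$, and $\Om^c$ is given near $0$ by
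\[
z_N\ge-\tfrac12\sum_j\ka_j(y)z_j^2+o(|z'|^2),\qquad z=(z',z_N).
\]
Let $|\xi|\le1$. In the integral for $e^{kr}h_k(p+\xi/k)$, substitute $z=(\zeta'/\sqrt k,\,\zeta_N/k)$. The integrand becomes
\begin{equation}\label{integrand}
k^{\frac{N-1}2}e^{kr}K\big(k(z-p)-\xi\big)\,\cX_{\Om^c}(z),
\end{equation}
and for fixed $\zeta$ we have $|k(z-p)-\xi|-kr\to\zeta_N-\xi_N+|\zeta'|^2/(2r)$.

To dominate \eqref{integrand}, note that every $z\in\Om^c$ lies outside $B_R(-Re_N)$, that is, $|z|^2+2Rz_N\ge0$. Since $r<R$, this gives
\[
|z-p|-r=\frac{|z|^2+2rz_N}{|z-p|+r}\ge c\,\frac{|z|^2+|z_N|}{1+|z|}.
\]
For $k\ge1$, therefore, $k(|z-p|-r)$ is at least $c(|\zeta'|^2+|\zeta_N|)$ if $|z|\le1$, and at least $c|\zeta|$ if $|z|\ge1$. By \eqref{K}, the function \eqref{integrand} is at most $Ce^{-c|\zeta|}$ for large $k$, uniformly in $\xi$. Thus $e^{kr}h_k(p+\xi/k)$ is uniformly bounded, and by dominated convergence it tends to
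\begin{multline*}
\tfrac12(2\pi r)^{-\frac{N-1}2}e^{\xi_N}
\int_{\{\zeta_N\ge-\frac12\sum\ka_j(y)\zeta_j^2\}}e^{-\zeta_N-\frac{|\zeta'|^2}{2r}}\,d\zeta\\
=\tfrac12(2\pi r)^{-\frac{N-1}2}e^{\xi_N}
\int_{\RR^{N-1}}e^{-\frac1{2r}\sum(1-r\ka_j(y))\zeta_j^2}\,d\zeta'
=\tfrac12P(y)\,e^{\xi_N}.
\end{multline*}

\emph{Step 3: the gradient.} For large $k$, the function $W_k(\xi)=e^{kr}w_k(p+\xi/k)$ solves $\De W_k=W_k$ in the unit ball. In case (1), $W_k\to0$ uniformly, by \eqref{key} and \eqref{decay}. In case (2), $W_k$ is uniformly bounded and tends pointwise to $aP(y)e^{\xi\cdot\nu(y)}$, by \eqref{key} and Step 2. By interior estimates, the gradients converge as well. Since $\na W_k(0)=k^{-1}e^{kr}\na w_k(p)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:shell}}\label{ss:shell}

Let $r=\dist(\Ga,\pa\Om)$, and denote by $n$ the outward unit normal to $G$ on $\Ga$. Every segment from $G$ to $\pa\Om$ crosses $\pa G$. Hence \eqref{nearest} gives $\de>r$ in $G$, and in particular $r<\dist(\ol D,\pa\Om)$.

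Take $p\in\Ga$ with $\de(p)=r$, and $y\in\pa\Om$ with $|y-p|=r$. For small $\ve>0$, the ball $B_\ve(p-\ve n(p))$ lies in $G$, and so $B_{r+\ve}(p-\ve n(p))$ lies in $\Om$. Since $y$ is outside the latter ball, the equality case of the triangle inequality gives $y=p+rn(p)$. This ball then touches $\pa\Om$ at $y$, so $\nu(y)=n(p)$. By \eqref{flowk} and Lemma \ref{le:flux}\,(2),
\begin{equation}\label{limit}
\lim_{k\to\infty}k^{-1}e^{kr}d_k=aP(y)>0.
\end{equation}
Lemma \ref{le:flux}\,(1) now shows that no point of $\Ga$ has $\de>r$. The preceding argument therefore applies to every $p\in\Ga$.

The map $p\mapsto y=p+rn(p)$ from $\Ga$ to $\pa\Om$ is continuous, and it is injective because $p=y-r\nu(y)$. Its image $\ga$ is compact and connected, and is open in $\pa\Om$ by invariance of domain. So $\ga$ is a component of $\pa\Om$. On $\ga$ we have $\ka_j<1/r$, and $P$ is constant by \eqref{limit}. Theorem \ref{th:A} with $\phi(s)=-\log(1-rs)$ shows that $\ga$ is a sphere, whose center we take as the origin. Then $\Ga$ is a concentric sphere. The open annulus $A$ between them lies in $S$, since it is swept out by the open segments from $p$ to $y$, on which $0<\de<r$.

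For problem \eqref{D}, let $E=A$. For problem \eqref{C}, let $E$ be the component of $\rn\setminus\Ga$ that contains $\ga$. The connected set $\Om$ lies on one side of $\ga$, so $E\cap\Om=A$, and $\si$ and $\cX_{\Om^c}$ are radial in $E$. For a rotation $Q$, the function $z=w_k\circ Q-w_k\in H^1(E)$ thus solves $L_kz=0$. Its normal derivative vanishes on $\Ga$ by \eqref{flowk}, and in problem \eqref{D} we also have $z=0$ on $\ga$. Testing with $z$ gives $z=0$. Hence every $w_k$ is radial in $A$, and Proposition \ref{pr:rigid} completes the proof. \qed

\section{A constant flow surface at the boundary}\label{s:boundary}

In this section $u$ solves \eqref{D}. We set $H=\sum_j\ka_j$, and recall that $\De\rho=-H$ and $\na\rho=-\nu$ on $\pa\Om$ (see \cite[Section 14.6]{GT}).

\subsection{An exponential barrier}

\begin{lemma}\label{le:boundary}
As $k\to\infty$, $\pa_\nu w_k-k\to-H/2$ on $\pa\Om$.
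\end{lemma}

\begin{proof}
Let $\ve>0$. Since $H$ is continuous, there is $g\in C^\infty(\rn)$ that vanishes near $\ol D$ and satisfies $H<2g<H+\ve$ on $\pa\Om$. Put $\psi=g\rho$ and $f_k=e^{-k\rho+\psi}$. Near $\pa\Om$, where $|\na\rho|=1$,
\[
L_kf_k=f_k\big\{k\,(\De\rho+2\na\rho\cdot\na\psi)-\De\psi-|\na\psi|^2\big\}.
\]
The coefficient of $k$ is continuous and equals $2g-H>0$ on $\pa\Om$. Hence, for large $k$, $L_kf_k\ge0$ in a fixed inner neighborhood of $\pa\Om$. In the rest of $\Om$ we have $L_kf_k=O(e^{-ck})$, because $\rho$ has a positive lower bound there and $f_k$ is constant near $\ol D$. By \eqref{cp1},
\[
w_k\le f_k+Ce^{-ck}\,T\quad\text{in }\Om,
\]
with equality on $\pa\Om$. Consequently,
\[
\pa_\nu w_k\ge\pa_\nu f_k+Ce^{-ck}\pa_\nu T=k-g+o(1)\quad\text{on }\pa\Om.
\]
If instead $H-\ve<2g<H$ on $\pa\Om$, the same argument gives $w_k\ge f_k-Ce^{-ck}T$, and so $\pa_\nu w_k\le k-g+o(1)$. Since $\ve$ is arbitrary, the lemma follows.
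\end{proof}

\subsection{Proof of Theorem \ref{th:boundary}}

By \eqref{flowk} and Lemma \ref{le:boundary}, $H$ is constant on $\Ga$. Theorem \ref{th:A} with $\phi(s)=s$ shows that $\Ga$ is a sphere, whose center we take as the origin. Let $A\subset S$ be a thin open annulus bounded on one side by $\Ga$. For a rotation $Q$, the function $z=w_k\circ Q-w_k$ solves $\De z=k^2z$ in $A$, with $z=\pa_\nu z=0$ on $\Ga$. Its extension by zero across $\Ga$ is a weak solution of the same equation, so it is analytic and vanishes identically. Hence every $w_k$ is radial in $A$, and Proposition \ref{pr:rigid} completes the proof. \qed

\end{document}
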